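\documentclass[12pt]{amsart}

\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\Re{\text{\rm Re}\,}
\def\Im{\text{\rm Im}\,}
\def\T{\mathbb T}
\def\E{\mathcal E}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\baselineskip=15pt

\title[Optimal upper bounds for the Bergman kernel]
{Optimal upper bounds\\ for the Bergman kernel\\
in terms of logarithmic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\l ocki and Zwonek estimated the Bergman kernel $K$ of a plane
domain from above by the logarithmic capacity $c$ and the distance
$\delta$ to the boundary. We prove the optimal form of their
estimate, $\pi\delta^2K\leq 1/(1-2\log(\delta c))$. Together with
the Suita inequality it determines the exact range of the pair
$(\delta c,\pi\delta^2K)$. We also obtain the optimal bound in terms
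of the maximum of the Green function on a disc, for Bergman kernels
of all orders. For kernels of positive order the counterpart of the
capacity estimate is true and optimal when $\delta c$ is small, but
false in general.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Carleson \cite{C}, a domain $\Omega\subset\mathbb C$
carries a nonzero square integrable holomorphic function precisely
when $\mathbb C\setminus\Omega$ is not polar. All domains in this
paper are assumed to be of this kind. Let $A^2(\Omega)$ be the
Bergman space and $G_\Omega$ the negative Green function. The
quantitative versions of Carleson's theorem compare the Bergman kernel
  $$K_\Omega(w)=\sup\{|h(w)|^2\colon h\in A^2(\Omega),\ \|h\|\leq 1\}$$
with the logarithmic capacity of the complement as seen from $w$,
  $$c_\Omega(w)=\lim_{z\to w}\frac{e^{G_\Omega(z,w)}}{|z-w|}.$$
The optimal lower bound is
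\begin{equation}\label{suita}
  c_\Omega(w)^2\leq\pi K_\Omega(w).
\end{equation}
It was conjectured by Suita \cite{S} and proved by B\l ocki \cite{B}.
Upper bounds were found by B\l ocki and Zwonek \cite{BZ}. Write
$\delta_\Omega(w)=\text{\rm dist}\,(w,\partial\Omega)$. They showed that
\begin{equation}\label{bz1}
  K_\Omega(w)\leq\frac 1{2\pi r^2M},\ \ \
  M=-\sup_{\Delta(w,r)}G_\Omega(\cdot,w),
\end{equation}
for $0<r\leq\delta_\Omega(w)$, and deduced that
\begin{equation}\label{bz2}
  K_\Omega(w)\leq\frac C{\delta_\Omega(w)^2
     \log\big(1/(\delta_\Omega(w)c_\Omega(w))\big)},\ \ \
  C=\frac{11+5\sqrt 5}{4\pi}.
\end{equation}
Zheng \cite[Theorem 1.7]{Z} recently gave a local estimate of this
type, involving the capacity of the part of the complement near $w$.
When $\delta_\Omega c_\Omega$ is close to its largest value 1,
\eqref{bz2} is weaker than the elementary bound
$\pi K_\Omega\leq\delta_\Omega^{-2}$, whose equality case is treated
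by Dong, Treuer and Zhang \cite{DTZ}.

Our main result improves \eqref{bz1}, \eqref{bz2} and the elementary
bound at the same time:

\begin{thm}\label{main}
Let $\Omega$ be a domain in $\mathbb C$, $w\in\Omega$ and
$0<r\leq\delta_\Omega(w)$. Then
  $$K_\Omega(w)\leq\frac 1{\pi r^2\big(1-2\log(rc_\Omega(w))\big)}.$$
Equality holds if and only if $\Omega=\Delta(w,r)$.
\end{thm}

This is optimal for every value of the capacity. In fact there is no
further relation between the three quantities:

\begin{thm}\label{range}
The set of all pairs
$\big(\delta_\Omega(w)c_\Omega(w),\,\pi\delta_\Omega(w)^2K_\Omega(w)\big)$,
where $w\in\Omega\subset\mathbb C$, is equal to
  $$\Big\{(x,y)\colon 0<x<1,\ \ x^2\leq y<\frac 1{1-2\log x}\Big\}
    \cup\{(1,1)\}.$$
\end{thm}

In particular, the best constant in \eqref{bz2} is $C=1/(2\pi)$.

The kernels of higher order are defined for $j=0,1,\dots$ by
\begin{align*}
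  K^{(j)}_\Omega(w)=\sup\{|h^{(j)}(w)|^2\colon\ &h\in A^2(\Omega),\
   \|h\|\leq 1,\\ &h(w)=\dots=h^{(j-1)}(w)=0\}.
\end{align*}
The estimate \eqref{bz1} has an optimal form for all of them:

\begin{thm}\label{green}
Let $w\in\Omega$, $0<r\leq\delta_\Omega(w)$, and let $M$ be as in
\eqref{bz1}. Then for $j=0,1,\dots$
  $$K^{(j)}_\Omega(w)\leq
     \frac{j!(j+1)!}{\pi r^{2j+2}\big(1+(2j+2)M\big)}.$$
For any given $j$, $r$ and $M>0$ the right-hand side cannot be
replaced by a smaller number.
\end{thm}

Put $L=-\log(rc_\Omega(w))$, so that $L\geq M$. It is proved in
\cite{BZ} that
  $$K^{(j)}_\Omega(w)\geq\frac{j!(j+1)!}{\pi r^{2j+2}e^{(2j+2)L}},$$
and an upper bound of order $1/L$, with an unspecified constant, is
noted there. Theorems \ref{main} and \ref{green} suggest that the
right upper bound is
\begin{equation}\label{conj}
  K^{(j)}_\Omega(w)\leq
     \frac{j!(j+1)!}{\pi r^{2j+2}\big(1+(2j+2)L\big)}.
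\end{equation}
This is the case when the capacity is small:

\begin{thm}\label{high}
Let $w\in\Omega$, $0<r\leq\delta_\Omega(w)$ and $j=0,1,\dots$. If
$rc_\Omega(w)\leq(j+1)^{-20}$, then \eqref{conj} holds, and it is
optimal for every such value of $rc_\Omega(w)$. Without this
assumption \eqref{conj} holds with $L$ replaced by $2L/(j+2)$.
\end{thm}

For $j=0$ the assumption is always satisfied. For every other $j$
some assumption is necessary:

\begin{thm}\label{false}
Let $j\geq 1$. There are domains for which \eqref{conj} fails, with
$r=\delta_\Omega(w)$ and $L$ arbitrarily close to any given number in
$\big(0,j/(2j+4)\big)$.
\end{thm}

For $j\geq 1$ we do not know the optimal bound when
$0<L<20\log(j+1)$.

As in \cite{BZ}, we pair a holomorphic function with the derivative
of a function which is harmonic off a circle. The new step is to
bound the energy of every such function by a quadratic form which
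depends only on the values of $G_\Omega(\cdot,w)$ on this circle.
This is done with the Schur test. The almost extremal domains are
complements of many short, equally spaced arcs of a circle. They are
Faraday cages, and for constant Green function on the circle our form
corresponds to the homogenized cage of Chapman, Hewett and Trefethen
\cite{CHT}. No homogenization theory will be used.

\section{Upper bounds from the Green function on a circle}

Here we prove Theorem \ref{main} and the inequality in Theorem
\ref{green}. We may assume that $w=0$ and $r=1$, and we always write
$n=j+1$ and $G=G_\Omega(\cdot,0)$. Let $\Delta$ be the unit disc, $m$
the normalized arc length on $\T=\partial\Delta$, and $\lambda$ the
area measure. For $f\in C^\infty(\T)$ set
$\Lambda f=\sum_k|k|\wh f(k)z^k$ and
\begin{equation}\label{douglas}
  Q(f):=\sum_k|k||\wh f(k)|^2
   =\iint\frac{|f(x)-f(y)|^2}{|x-y|^2}\,dm(x)\,dm(y).
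\end{equation}
The last equality is the classical Douglas formula.

We call $\Omega$ {\it admissible} if it is bounded, smooth and
contains $\overline\Delta$. For such $\Omega$ put
  $$g:=-G|_\T>0,\ \ \ \ \mu:=1-2\Lambda g.$$
Then $\int\mu\,dm=1$ and, by the mean value property,
$\int g\,dm=-\log c_\Omega(0)=L$. Define
  $$\E(f):=2Q(f)+\int|f|^2\,\frac\mu g\,dm,\ \ \ \
    \E_n(f):=\E(f)-2\sum_{k=1}^nk|\wh f(k)|^2.$$
All our upper bounds come from the following estimate.

\begin{prop}\label{key}
Let $\Omega$ be admissible. Then $\mu\geq 0$. If
$f\in C^\infty(\T)$ and $\wh f(n)\neq 0$, then $\E_n(f)>0$ and
  $$K^{(j)}_\Omega(0)\leq
    \frac{j!(j+1)!}{\pi\big(1+2n|\wh f(n)|^2/\E_n(f)\big)}.$$
\end{prop}

\begin{proof}
For $f\in C^\infty(\T)$ let $F\in C(\overline\Omega)$ be harmonic in
$\Omega\setminus\T$, with $F=f$ on $\T$ and $F=0$ on
$\partial\Omega$. It is smooth up to the boundary on each side of
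$\T$, so $F\in W^{1,2}_0(\Omega)$. Let $Tf$ be the radial derivative
on $\T$, taken from outside, of
  $$F(1/\bar z)-F(z),\ \ \ z\in\overline\Omega\setminus\Delta.$$
This function vanishes on $\T$. If $f\geq 0$, it is nonnegative by
the maximum principle, and hence $Tf\geq 0$.

The radial derivative of $F$ on $\T$ is $\Lambda f$ from inside and
$-\Lambda f-Tf$ from outside. For real $f_1,f_2$ Green's formula
therefore gives
\begin{equation}\label{gr}
  \int_\Omega\nabla F_1\cdot\nabla F_2\,d\lambda
    =2\pi\int f_2\,(2\Lambda f_1+Tf_1)\,dm.
\end{equation}
In particular $T$ is symmetric. For $f=g$ we have $F=\log|z|-G$ in
$\Delta$ and $F=-G$ outside, so $2\Lambda g+Tg=1$. Thus
$\mu=Tg\geq 0$.

Let $\phi\in C^\infty(\T)$ be real. Then $T(g(\phi-t)^2)\geq 0$ for
every $t\in\mathbb R$. Evaluating at $x\in\T$ with $t=\phi(x)$ we get
  $$T(g\phi^2)-2\phi\,T(g\phi)+\phi^2\mu\geq 0.$$
Multiply by $g$, integrate and use the symmetry of $T$. With
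$f=g\phi$ the result is
  $$\int f\,Tf\,dm\leq\int f^2\,\frac\mu g\,dm.$$
By \eqref{gr} we obtain
$\int_\Omega|\nabla F|^2d\lambda\leq 2\pi\E(f)$ for real $f$, and
then for complex $f$ by adding the estimates for the real and
imaginary parts. For $F\in W^{1,2}_0(\Omega)$ integration by parts
shows that $\|F_z\|=\|F_{\bar z}\|$ and that $F_z$ is orthogonal to
$A^2(\Omega)$. In particular
  $$\|F_z\|^2=\frac 14\int_\Omega|\nabla F|^2d\lambda
     \leq\frac\pi 2\,\E(f).$$

In $\Delta$ we have $F_z=\sum_{k\geq 1}k\wh f(k)z^{k-1}$. Let $\chi$
be the characteristic function of $\Delta$ and
  $$v:=F_z-\chi\sum_{k=1}^nk\wh f(k)z^{k-1}.$$
Since $\|\chi z^{k-1}\|^2=\pi/k$, we have
$\|v\|^2\leq\frac\pi 2\E_n(f)$. Also $v$ is orthogonal to $\chi z^j$.
If $h\in A^2(\Omega)$ and $h=z^j+O(z^{j+1})$ at 0, then
  $$\langle h,\chi z^j\rangle=\frac\pi n,\ \ \ \
    \langle v,h\rangle=-\pi\wh f(n).$$
Taking $h=z^j$ we see that $v\neq 0$, so $\E_n(f)>0$. By the Bessel
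inequality every such $h$ satisfies
  $$\|h\|^2\geq\frac\pi n+\frac{2\pi|\wh f(n)|^2}{\E_n(f)},$$
which is the assertion.
\end{proof}

We will mostly take for $f$ a perturbation of $z^ng$. Write
$a_l=\wh g(l)$ and let $\wt g=2\,\Im\sum_{l\geq 1}a_lz^l$ be the
conjugate function.

\begin{lem}\label{id}
Let $\Omega$ be admissible, let $\psi\in C^\infty(\T)$ be real, and
put $\beta=g\psi$ and $f=z^n(g+i\beta)$. Then $|\wh f(n)|\geq L$,
\begin{equation}\label{ground}
  \E(\beta)=\int g\psi^2dm
   +2\iint g(x)g(y)\frac{(\psi(x)-\psi(y))^2}{|x-y|^2}\,dm(x)\,dm(y),
\end{equation}
and
\begin{equation}\label{en}
  \E_n(f)=L+\E(\beta)+4n\int\wt g\beta\,dm
     +2\sum_{l=1}^j(n-l)|a_l-i\wh\beta(l)|^2.
\end{equation}
\end{lem}

\begin{proof}
We have $\Re\wh f(n)=L$. By the definition of $\mu$,
  $$\E(\beta)=\int g\psi^2dm
     +2\Big(Q(g\psi)-\int g\psi^2\Lambda g\,dm\Big).$$
Hence \eqref{ground} follows from the polarized form of
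\eqref{douglas} and the identity
  $$(g_1\psi_1-g_2\psi_2)^2-(g_1-g_2)(g_1\psi_1^2-g_2\psi_2^2)
    =g_1g_2(\psi_1-\psi_2)^2.$$
In particular $\E(g)=L$.

For $l\geq 1$ put $u_l=i\wh\beta(l)$. Then $\wh f(n+l)=a_l+u_l$ and
$\wh f(n-l)=\bar a_l-\bar u_l$, so
  $$\E_n(f)=\int(g^2+\beta^2)\frac\mu g\,dm
    +2\sum_{l\geq 1}(l+n)|a_l+u_l|^2+2\sum_{l\geq n}(l-n)|a_l-u_l|^2.$$
We add and subtract the terms with $1\leq l\leq j$ in the last sum,
and use
  $$(l+n)|a_l+u_l|^2+(l-n)|a_l-u_l|^2
     =2l(|a_l|^2+|u_l|^2)+4n\,\Re(\bar a_lu_l).$$
Since $Q(g)=2\sum l|a_l|^2$, $Q(\beta)=2\sum l|u_l|^2$ and
$\int\wt g\beta\,dm=2\,\Re\sum\bar a_lu_l$, with all sums over
$l\geq 1$, we get \eqref{en}.
\end{proof}

A general domain $\Omega\supset\Delta$ is approximated as follows.
Take $\rho_\nu<1$ tending to 1. Green functions converge under
exhaustion, so there are smooth bounded domains $D_\nu$ with
$\overline\Delta(0,\rho_\nu)\subset D_\nu\subset\Omega$ and
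$0\leq G_{D_\nu}(\cdot,0)-G\leq 1/\nu$ on
$\overline\Delta(0,\rho_\nu)$. The domains
$\Omega_\nu=\rho_\nu^{-1}D_\nu$ are admissible. Denoting the objects
attached to them by the index $\nu$, we have
\begin{equation}\label{appr}
  K^{(j)}_\Omega(0)\leq\rho_\nu^{-2n}K^{(j)}_{\Omega_\nu}(0),\ \ \
  L_\nu\to L,\ \ \ \min_\T g_\nu\geq M-1/\nu.
\end{equation}
Moreover $\log|z|-G_\nu\to\log|z|-G$ locally uniformly in $\Delta$.

\begin{proof}[Proof of Theorem \ref{main}]
If $\Omega$ is admissible, then \eqref{en} with $n=1$ and $\psi=0$
gives $\E_1(zg)=L$. By Proposition \ref{key},
$\pi K_\Omega(0)\leq 1/(1+2L)$. By \eqref{appr} this holds in general.

Equality clearly holds for $\Omega=\Delta$. For the converse let
$\Phi$ be holomorphic in $\Delta$ with $\Re\Phi=\log|z|-G$ and
$\Phi(0)=L$, and write $\Phi^2=\sum\gamma_kz^k$. We claim that if
$L>0$, then for every $k\geq 1$
\begin{equation}\label{rem}
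  \frac 1{\pi K_\Omega(0)}\geq 1+2L+2\ep,\ \ \ \
  \ep:=\frac{|\gamma_k|^2}{4(L+2k^2L^2)}.
\end{equation}
By the approximation above it suffices to consider admissible
$\Omega$. Then $2g\wt g=\Im\Phi^2$ on $\T$. Write
$\gamma_k=|\gamma_k|e^{i\alpha}$ and take
$\psi=-t\,\Im(e^{i\alpha}z^k)$ in Lemma \ref{id}, where $t\geq 0$.
Since $|\psi|\leq t$ and $|\psi(x)-\psi(y)|\leq tk|x-y|$, we obtain
  $$0<\E_1(f)\leq L-t|\gamma_k|+t^2(L+2k^2L^2).$$
The minimum of the right-hand side is $L-\ep$. As
$L^2/(L-\ep)\geq L+\ep$, Proposition \ref{key} gives \eqref{rem}.

Now assume that $\pi K_\Omega(0)=1/(1+2L)$. Then $\Phi$ is constant.
This follows from \eqref{rem} if $L>0$, and from $\Re\Phi\geq 0$ if
$L=0$. By the identity principle $G=\log|z|-L$ in all of $\Omega$.
Hence $\Omega\subset\Delta(0,e^L)$, and every point of
$\partial\Omega$ inside this disc is irregular. By Kellogg's theorem
\cite{R}, $\Omega$ is this disc less a relatively closed polar set.
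Such sets are removable for $A^2$, so $\pi K_\Omega(0)=e^{-2L}$. Thus
$e^{2L}=1+2L$, which forces $L=0$ and $\Omega=\Delta$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{green}]
For admissible $\Omega$ the measure $\mu\,dm$ is a probability
measure, and so
  $$\E_n(z^n)=\int\frac\mu g\,dm\leq\frac 1{\min_\T g}.$$
It remains to use Proposition \ref{key} with $f=z^n$, and then
\eqref{appr}.
\end{proof}

\section{Proof of the capacity bounds for $K^{(j)}_\Omega$}

We now prove the two inequalities of Theorem \ref{high}. Optimality
is shown in the next section.

\begin{proof}[Proof of the inequalities in Theorem \ref{high}]
By Theorem \ref{main} we may assume that $j\geq 1$. For admissible
$\Omega$ we have $4\sum_{l\geq 1}l|a_l|^2=2Q(g)\leq\E(g)=L$. So
\eqref{en} with $\psi=0$ gives $\E_n(z^ng)\leq(1+j/2)L$. The last
statement of the theorem follows from Proposition \ref{key} and
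\eqref{appr}.

Let $H=1+\frac 12+\dots+\frac 1j$. Since $1/l\leq\log_2(1+1/l)$, we
have $H\leq\log_2(j+1)$, and hence $20\log(j+1)>13H$. By \eqref{appr}
it is enough to prove \eqref{conj} for admissible $\Omega$ with
$L\geq 13H$. For this we will find $\psi$ such that $\E_n(f)\leq L$
in Lemma \ref{id}.

We have $\wh\mu(l)=-2la_l$ for $l\geq 1$, and $\mu\,dm$ is a
probability measure. Therefore
\begin{equation}\label{coef}
  |a_l|\leq\frac 1{2l},\ \ \ \
  g(x)=L+\int\log|x-y|\,\mu(y)\,dm(y)\leq L+\log 2.
\end{equation}
Define real functions $p,q,b,\wt b$ on $\T$ by
  $$p+iq=2\sum_{l=1}^ja_lz^l,\ \ \ \ b+i\wt b=2\sum_{l\geq n}a_lz^l,$$
so that $g=L+p+b$ and $\wt g=q+\wt b$. The norm
$\|u\|_*=\sum_k|\wh u(k)|$ is submultiplicative and dominates
$\sup|u|$. Put
  $$W:=\sum_{l=1}^jl|a_l|^2,\ \ \ \
    s:=\|p\|_*=\|q\|_*=2\sum_{l=1}^j|a_l|.$$
Then $s\leq H$ by \eqref{coef}, and $s^2\leq 4HW$ by the
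Cauchy-Schwarz inequality. We choose
  $$\psi:=-\frac q{L+p},\ \ \ \text{ so that }\ \ \ \beta=-q+b\psi.$$
The number $\sigma:=\|\psi\|_*$ satisfies
$\sigma\leq s/(L-H)\leq s/(12H)$. Hence
\begin{equation}\label{ss}
  s\sigma\leq W/3,\ \ \ \ \sigma^2\leq W/36.
\end{equation}

We estimate the terms of \eqref{en}, starting with the last one. By
\eqref{coef},
\begin{equation}\label{tail}
  \Big|\int ub\,dm\Big|\leq\frac{\|u\|_*}{2n},\ \ \ \
  \int b^2dm=\int\wt b^2dm\leq\frac 12\sum_{l\geq n}\frac 1{l^2}
   \leq\frac 1n.
\end{equation}
For $1\leq l\leq j$ we have $\wh q(l)=-ia_l$, and so
$|a_l-i\wh\beta(l)|\leq 2|a_l|+\sigma/(2n)$. It follows that
\begin{equation}\label{t1}
  2\sum_{l=1}^j(n-l)|a_l-i\wh\beta(l)|^2
    \leq 8\sum_{l=1}^j(n-l)|a_l|^2+2s\sigma+\frac{\sigma^2}4.
\end{equation}

Next, both $\wt b$ and $b\wt b=\frac 12\Im(b+i\wt b)^2$ are
orthogonal to $q$. Since $L\psi=-q-p\psi$, we get
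  $$\int\wt g\beta\,dm=-\int q^2dm+\int q\psi b\,dm
     -\frac 1L\int b\wt b\,p\psi\,dm.$$
By \eqref{tail},
\begin{equation}\label{t2}
  4n\int\wt g\beta\,dm\leq-8n\sum_{l=1}^j|a_l|^2+2s\sigma
     +\frac{4s\sigma}L.
\end{equation}
Combining \eqref{en}, \eqref{ss}, \eqref{t1}, \eqref{t2} and
$L\geq 13$, we arrive at
  $$\E_n(f)-L\leq\E(\beta)-\Big(8-\frac{56}{39}-\frac 1{144}\Big)W
    \leq\E(\beta)-6.5\,W.$$

It remains to estimate $\E(\beta)$. We have
$\int\psi^2dm\leq 2W/(L-H)^2$ and
  $$|\psi(x)-\psi(y)|\leq\frac{|q(x)-q(y)|}{L-H}
     +\frac{H\,|p(x)-p(y)|}{(L-H)^2}.$$
Since $Q(p)=Q(q)=2W$, \eqref{douglas} gives
$Q(\psi)\leq 2WL^2/(L-H)^4$. Now $g\leq 1.06\,L$ by \eqref{coef}, and
$L/(L-H)\leq 13/12$. By \eqref{ground},
  $$\E(\beta)\leq\left(\frac{2\cdot 1.06}{13}\Big(\frac{13}{12}\Big)^2
    +4\cdot 1.06^2\Big(\frac{13}{12}\Big)^4\right)W\leq 6.4\,W.$$
Thus $\E_n(f)\leq L$, and \eqref{conj} follows from Proposition
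\ref{key}.
\end{proof}

\section{Optimality and proof of Theorem \ref{range}}

Fix $L>0$. For $N\geq 3$ let $I_N$ be a closed arc of $\T$ of
logarithmic capacity $e^{-NL}$, that is, of length
$4\arcsin e^{-NL}$. Put
  $$E_N:=\{z\colon z^N\in I_N\},\ \ \ \ U_N:=\mathbb C\setminus E_N.$$
The set $E_N$ consists of $N$ disjoint arcs of $\T$, and its capacity
is $e^{-L}$ by the formula for polynomial preimages
\cite[Theorem 5.2.5]{R}. Clearly $U_N$ is a domain and
$\delta_{U_N}(0)=1$.

\begin{prop}\label{cage}
We have $c_{U_N}(0)=e^{-L}$, and $G_{U_N}(z,0)-\log|z|\to-L$ locally
uniformly in $\Delta$ as $N\to\infty$. If $w\in\Delta$ and
$P=\sum p_kz^k$ is a nonzero polynomial divisible by $(z-w)^j$, then
  $$\liminf_{N\to\infty}K^{(j)}_{U_N}(w)\geq
    \frac{|P^{(j)}(w)|^2}{\pi\sum d_k|p_k|^2},\ \ \ \
    d_k:=\frac 1{k+1}+2L.$$
\end{prop}

\begin{proof}
Let $\omega$ be the equilibrium measure of $E_N$. It is invariant
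under rotation by $2\pi/N$, so $\wh\omega(k)=0$ unless $N$ divides
$k$. Its energy is
\begin{equation}\label{energy}
  L=\sum_{l\geq 1}\frac{|\wh\omega(lN)|^2}{lN}.
\end{equation}
Its potential is continuous and equal to $-L$ on $E_N$, hence
  $$G_{U_N}(z,0)=\log|z|-L-\int\log|z-\zeta|\,d\omega(\zeta).$$
The integral vanishes at $z=0$, and $\omega\to m$ weakly. This gives
the first two statements.

The function $h_N(z)=\int(1-\bar\zeta z)^{-1}d\omega(\zeta)$ is
holomorphic in $U_N$, and
  $$h_N(z)=\begin{cases}
     1+\sum_{l\geq 1}\wh\omega(lN)z^{lN},\ &|z|<1,\\[2pt]
     -\sum_{l\geq 1}\overline{\wh\omega(lN)}z^{-lN},\ &|z|>1.
   \end{cases}$$
For $N>\deg P+1$ orthogonality of the monomials gives
  $$\|Ph_N\|^2=\pi\sum_k|p_k|^2\Big(\frac 1{k+1}
    +\sum_{l\geq 1}\frac{2lN\,|\wh\omega(lN)|^2}{(lN)^2-(k+1)^2}\Big).$$
By \eqref{energy} this tends to $\pi\sum d_k|p_k|^2$. Finally,
$Ph_N$ vanishes to order at least $j$ at $w$, and
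$(Ph_N)^{(j)}(w)=P^{(j)}(w)h_N(w)\to P^{(j)}(w)$.
\end{proof}

For $w=0$ and $P=z^j$ we get
\begin{equation}\label{low}
  \liminf_{N\to\infty}K^{(j)}_{U_N}(0)\geq\frac{j!(j+1)!}{\pi(1+2nL)}.
\end{equation}
This proves the optimality in Theorem \ref{high}; for $L=0$ one takes
the disc. For Theorem \ref{green}, note that
$M_N(r)=-\max_{|z|=r}G_{U_N}(z,0)$ decreases continuously from
$\infty$ to 0 for $0<r<1$. Choose $r_N$ with $M_N(r_N)=L$. For fixed
$r<1$ we have $M_N(r)\to L-\log r>L$, so $r_N\to 1$. The domains
$r_N^{-1}U_N$ have $M=L$ for $r=1$, and they also satisfy
\eqref{low}. This completes the proofs of Theorems \ref{green} and
\ref{high}.

\begin{proof}[Proof of Theorem \ref{range}]
We always have $0<\delta_\Omega c_\Omega\leq 1$. By \eqref{suita} and
Theorem \ref{main} every pair lies in the given set, and the disc
gives $(1,1)$.

Let $x=e^{-L}<1$ and $x^2\leq y<1/(1+2L)$. By \eqref{low} we can fix
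$N$ with $\pi K_{U_N}(0)>y$. Let $G=G_{U_N}(\cdot,0)$, and for $t<0$
let $V_t=\{G<t\}$. This is a domain with Green function $G-t$. Since
$G\leq\log|z|$ in $\Delta$, the domain $e^{-t}V_t$ contains $\Delta$,
and its capacity with respect to 0 is $x$. Consider
  $$Y(t):=\pi K_{e^{-t}V_t}(0)=\pi e^{2t}K_{V_t}(0).$$
By the theorem of Maitani-Yamaguchi \cite{MY} and Berndtsson
\cite{Be}, the logarithm of the fiberwise Bergman kernel of a
pseudoconvex domain is plurisubharmonic. Applied, as in \cite{BL}, to
$\{(\tau,z)\colon G(z)<\Re\tau<0\}$, it shows that $\log Y$ is
convex. In particular $Y$ is continuous.

For very negative $t$ the domain $V_t$ is simply connected, so
$Y(t)=x^2$. For $t$ close to 0 we have
$Y(t)\geq\pi e^{2t}K_{U_N}(0)>y$. Hence $Y(t)=y$ for some $t$.
Removing a point changes neither the kernel nor the capacity, so
$\Omega=e^{-t}V_t\setminus\{1\}$ and $w=0$ give the pair $(x,y)$.
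\end{proof}

\section{Proof of Theorem \ref{false}}

Fix $L$ such that $t:=2L$ lies in $(0,j/(j+2))$. We will look at the
domains $U_N$ from a point $w>0$ close to 0. Let
  $$\Omega=\Omega_{N,w}:=\mathbb C\setminus\phi(E_N),\ \ \ \
    \phi(z)=\frac{z-w}{1-wz},$$
and $L':=-\log c_\Omega(0)$. Then $\delta_\Omega(0)=1$. Conformal
invariance and removability of points give
\begin{equation}\label{tr}
  c_\Omega(0)=(1-w^2)c_{U_N}(w),\ \ \ \
  K^{(j)}_\Omega(0)=(1-w^2)^{2n}K^{(j)}_{U_N}(w).
\end{equation}
For $\Omega$, with $r=1$ at the point 0, \eqref{conj} says that
  $$X_{N,w}:=\frac\pi{(j!)^2}\Big(\frac 1n+2L'\Big)K^{(j)}_\Omega(0)
    \leq 1.$$

We first expand $L'$. The function $R_N=G_\Delta-G_{U_N}$ on
$\Delta\times\Delta$ is nonnegative and harmonic in each variable,
and $R_N(0,0)=L$. By the Harnack inequality and the Poisson formula
its derivatives near $(0,0)$ are bounded independently of $N$. The
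function
  $$R_N(z,z)=-\log\big((1-|z|^2)c_{U_N}(z)\big)$$
is invariant under rotation by $2\pi/N$. Since $N\geq 3$, its Taylor
polynomial of degree 2 contains only the terms 1 and $|z|^2$. Suita's
identity $(\log c_{U_N})_{z\bar z}=\pi K_{U_N}$, see \cite{S}, now gives
\begin{equation}\label{lp}
  L'=R_N(w,w)=L+\big(1-\pi K_{U_N}(0)\big)w^2+O(w^3),
\end{equation}
uniformly in $N$. By Theorem \ref{main} the coefficient of $w^2$ lies
between $t/(1+t)$ and 1.

Next we apply Proposition \ref{cage} to
$P=(z-w)^j(1+\tau wz)$, where $\tau=nd_j/d_{j+1}$. We have
$P^{(j)}(w)=j!(1+\tau w^2)$ and
  $$p_{j+1}=\tau w,\ \ \ p_j=1-j\tau w^2,\ \ \ p_{j-1}=-jw+O(w^3),$$
while the other coefficients are $O(w^2)$. Thus
  $$\sum d_k|p_k|^2=d_j+\big(j^2d_{j-1}-2j\tau d_j
     +\tau^2d_{j+1}\big)w^2+O(w^4).$$
Together with \eqref{tr} and \eqref{lp} this yields
  $$\liminf_{N\to\infty}X_{N,w}\geq 1+\kappa w^2+O(w^3),$$
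where
  $$\kappa=-2n+\frac{n^2d_j}{d_{j+1}}-\frac{j^2d_{j-1}}{d_j}
     +\frac{2t}{(1+t)d_j}.$$
Substituting $d_k=t+1/(k+1)$ we find
\begin{align*}
  \kappa&=nt\left(\frac{n-1}{1+nt}-\frac{n+1}{1+(n+1)t}
      +\frac 2{(1+t)(1+nt)}\right)\\
   &=\frac{nt^2\big(j-(j+2)t\big)}{(1+t)(1+nt)(1+(n+1)t)}>0.
\end{align*}
Hence $X_{N,w}>1$ if we first take $w$ small and then $N$ large. By
\eqref{lp}, $L'$ is then as close to $L$ as we wish. \qed

\end{document}
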